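\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\pb{\bar{p}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\begin{document}

\begin{center}
{\LARGE\bf Exact results for the traffic automaton}\\[3mm]
{\LARGE\bf with arbitrary maximum velocity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

{\large\bf Abstract}\hspace{.4cm} The Nagel-Schreckenberg model with parallel
update is studied for arbitrary maximum velocity $V$ and braking probability
$p$. We prove that an explicit formula, which reduces to the exact solution for
$V=1$, gives the fundamental diagram up to an error of order $p$, uniformly in
the density. In particular the maximal flow is
$V/(V+1)-2\sqrt{Vp}/(V+1)^2+O(p)$. The formula is also exact to first order in
$p$ throughout the free-flow regime, and to second order in the density for
every $p$. Furthermore we show that for $V\ge2$ and $0<p<1$ no cluster
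approximation of finite order gives the exact stationary state.
\vskip1cm

The cellular automaton of Nagel and Schreckenberg \cite{NS} is the standard
minimal model of freeway traffic. For maximum velocity 1 its stationary state
and fundamental diagram (flow vs.\ density) were found by Schadschneider and
Schreckenberg \cite{SS93,SSNI}. For higher velocities they developed $n$-site
approximations, which agree well with simulations but did not appear to become
exact. Later came car-oriented mean-field theory \cite{COMF}, the elimination of
unreachable configurations \cite{GoE} and, very recently, an improved
car-oriented theory \cite{DSS}. None of these methods has an error estimate, and
the model has remained unsolved \cite{GSSS}. Simulations at weak noise show a
correlation length of order $p^{-1/2}$ \cite{ESSS} and suggest that some of the
approximations become asymptotically exact \cite{S99}. For a model of this type
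a scaling form has been proposed on the basis of approximations and numerical
data \cite{BF}. An exact fundamental diagram at higher velocities is known for
the Fukui-Ishibashi model \cite{FI,WWHH}, but there the cars accelerate
instantly and only the fastest ones brake at random.

In this letter we treat the original rules on a ring, for any maximum velocity
$V$. We determine the flow exactly in the limits of weak noise and of low
density, and we prove that the hierarchy of cluster approximations never
terminates for $V\ge2$.

Let $N$ cars move on $L$ sites. Car $j$ has position $x_j$, velocity
$v_j\in\{0,\ldots,V\}$ and a gap of $d_j=x_{j+1}-x_j-1$ empty sites (holes) in
front of it, where $x_{j+N}=x_j+L$. Each car draws at each time an independent
variable $\xi$, equal to 1 with probability $p\in(0,1)$ and to 0 with
probability $\pb=1-p$. With $x^+=\max(x,0)$, all cars perform the following
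steps simultaneously:
\begin{itemize}
\item[1)] {\bf Acceleration:} $v_j\to\min(v_j+1,V)$.
\item[2)] {\bf Keeping distance:} $v_j\to\min(v_j,d_j)$.
\item[3)] {\bf Random braking:} $v_j\to(v_j-\xi_j)^+$.
\item[4)] {\bf Motion:} $x_j\to x_j+v_j$.
\end{itemize}
We write $\xi_j(t)$ for the variable used in the update $t-1\to t$. The sites
which a car has just left are empty \cite{GoE}, so after the first update
\begin{equation}
v_{j+1}(t)\le d_j(t).
\label{goe}
\end{equation}

By $q$ we denote any limit point of stationary flows as $N,L\to\infty$ with
$N/L\to\rho\in(0,1)$. Uniqueness of this limit will not be needed. For $V=1$
the result of \cite{SS93,SSNI} is that $q$ is the smaller root of
\begin{equation}
(\rho-q)(1-\rho-q)=p\rho(1-\rho).
\label{vone}
\end{equation}
For general $V$ we put $\rho_c=1/(V+1)$ and
\begin{equation}
q_0=\frac12\left[1+(V-1)\rho-\sqrt{\bigl(1-(V+1)\rho\bigr)^2
+4p\rho\,(1-V\rho)^+}\,\right].
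\label{qzero}
\end{equation}
This is the flow of the Fukui-Ishibashi model \cite{WWHH}, and for $V=1$ it
solves (\ref{vone}). Below, $C$ and $c$ are positive constants which depend
only on $V$ and may change from line to line. Our main result is the following.

{\bf (A)} {\it For all $V$, $p$ and $\rho$,
\begin{equation}
0\le q_0-q\le C\rho\,p .
\label{A1}
\end{equation}
Moreover,
\begin{align}
q_0-q&\le C\rho\,p^2/(\rho_c-\rho)^2 &&\text{for }\rho<\rho_c,\label{A2}\\
q_0-q&=O\bigl(\rho^3\ln(1/\rho)\bigr) &&\text{for }\rho\to0
\text{ at any fixed }p.\label{A3}
\end{align}}

The second result concerns the infinite road.

{\bf (B)} {\it Let $V\ge2$ and $0<p<1$. Let $\mu$ be a stationary distribution
of the sequence $(d_j,v_j)_{j\in\mathbb Z}$ which is invariant under $j\to j+1$
and has $\mu(d_0>0)>0$. Then $\mu$ is not a Markov chain in $j$ of any finite
order. The same holds if $v_j$ is replaced by the velocity $\min(v_j+1,V)$
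after step 1.}

For the proof of (A) it is convenient to use the mean velocity deficit
$u=V-q/\rho$ and the mean excess gap $\Delta=1/\rho-V-1$. Then
$q_0=\rho(V-u_0)$, where $u_0=u_0(\Delta)$ is the larger root of
\begin{equation}
u_0(u_0+\Delta)=p\,(1+\Delta)^+ .
\label{uzero}
\end{equation}

The inequality $u\ge u_0$ is simple. For $\rho\ge1/V$ it reads $q\le1-\rho$ and
follows from rule 2. For $\rho<1/V$ we use
\[
x_j(t+1)\le\min\{x_j(t)+V-\xi_j(t+1),\;x_{j+1}(t)-1\}.
\]
The right-hand side defines the Fukui-Ishibashi dynamics and is non-decreasing
in all positions. A Fukui-Ishibashi system which starts ahead of ours and uses
the same noise therefore stays ahead. We start it with all gaps at least $V-1$.
Its gaps and velocities, both reduced by $V-1$, then follow the $V=1$ rules at
density $1/(2+\Delta)$, and (\ref{vone}) turns into (\ref{uzero}).

The opposite inequality is the real problem. For $V\ge2$ the dynamics does not
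preserve the order of configurations, since a car which is further ahead may
have been forced to a lower velocity. We get around this by charging each car
in advance for the distance it will lose while accelerating. Let
\[
u_j=V-v_j,\qquad h_j(t)=Vt+(V+1)j-x_j(t),\qquad
H_j=h_j+\tfrac12u_j(u_j-1).
\]
(The symbol $u_0$ always denotes the root of (\ref{uzero}), never the deficit
of a car.) Then $h_j(t+1)=h_j(t)+u_j(t+1)$ and $h_{j+1}-h_j=V-d_j$. After
rule 2 the deficit of car $j$ is
$\tilde u=\max\{(u_j(t)-1)^+,\,V-d_j(t)\}$. Without rule 3 the new value of
$H_j$ would be $\tilde H=h_j(t)+\tilde u+\frac12\tilde u(\tilde u-1)$. There
are two cases.
\begin{itemize}
\item[(i)] If $\tilde u=(u_j(t)-1)^+$, then $\tilde H=H_j(t)$. We call $(j,t)$
the parent of the point $(j,t+1)$.
\item[(ii)] Otherwise $\tilde u=h_{j+1}(t)-h_j(t)$, and
$\tilde u\le u_{j+1}(t)$ by (\ref{goe}). Hence $\tilde H\le H_{j+1}(t)$. We
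call $(j+1,t)$ the parent.
\end{itemize}
If rule 3 raises the deficit to $\tilde u+1$, it raises $H_j$ by $\tilde u+1$.
In all cases
\begin{equation}
H_j(t+1)\le H(\text{parent})+\xi_j(t+1)\,u_j(t+1).
\label{parent}
\end{equation}

We place the point $(j,t)$ in column $-j$ and row $j+t$, and call it a mark if
$\xi_j(t)=1$. The step from parent to child goes up in case (i) and to the right
in case (ii). Following the parents for $T$ time steps gives a path $\gamma$
with $M$ steps to the right and $S=T-M$ steps up. By (\ref{parent}), $H$ grows
along it by at most $U$, the sum of the deficits at its marks. The starting
point is not counted as a mark.

Next we bound $U$ by weights which depend only on the path and the noise.
Apart from the increase by at most 1 at a mark, the deficit does not grow along
$\gamma$, and a positive deficit drops by 1 at each step up. So the deficit at
a mark is at most 1 if the preceding mark of $\gamma$ lies at least $V$ rows
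lower. It is at most $V$ in any case. Divide the rows into blocks of $R=2V$
rows in two ways, shifted against each other by $V$. Two marks which are less
than $V$ rows apart share a block in at least one of the two divisions. If
$\gamma$ has $k_B$ marks in the block $B$, then $(k_B-1)^+$ pairs of
consecutive marks lie in $B$. Since $k+2(V-1)(k-1)^+\le f(k)$ for
\[
f(0)=0,\qquad f(1)=1,\qquad f(k)=Rk\quad(k\ge2),
\]
we obtain
\begin{equation}
U\le V+\tfrac12\bigl[Y_1(\gamma)+Y_2(\gamma)\bigr],\qquad
Y_i(\gamma)=\sum_{B\text{ in division }i}f(k_B).
\label{U1}
\end{equation}

A different estimate is suited to low densities. In each column call the first
point of $\gamma$ early, and also the subsequent ones until $V-1$ of these have
been unmarked. Along a column $\max(u_j,1)$ never grows, and it drops at each
unmarked point until it equals 1. The points which are not early thus have
deficit at most 1. They are entered from below, so they lie in different rows.
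Let $\tau(\gamma)$ be the number of early points and $Y_0(\gamma)$ the number
of rows in which $\gamma$ has a mark. Then
\begin{equation}
U\le Y_0(\gamma)+V\tau(\gamma).
\label{U0}
\end{equation}

To pass from paths to velocities we choose $T=\lfloor\sqrt N\rfloor$, so that
the paths from one starting point do not feel the periodicity of the noise. For
a weight $Y$ we define
\[
\Lambda_Y(\Delta)=\limsup_{N\to\infty}\frac1T\,
\E\max_\gamma\,[\,Y(\gamma)-\Delta M(\gamma)\,],
\]
where $\gamma$ runs over all up-right paths of $T$ steps from the $N$ starting
points at a given time. With $\Delta_N=L/N-V-1$ the sequence $H_j+\Delta_Nj$ is
periodic in $j$. At fixed $L$ its maximum differs from the average of
$h_1,\ldots,h_N$ by a bounded amount, so its mean growth rate is the mean
deficit. In $T$ steps this maximum grows by at most the largest value of
$U-\Delta_NM$. Since $\Delta_N\to\Delta$, (\ref{U1}) and (\ref{U0}) give, for
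any $\eta$,
\begin{equation}
u\le\tfrac12\bigl[\Lambda_{Y_1}(\Delta)+\Lambda_{Y_2}(\Delta)\bigr],
\qquad
u\le\Lambda_{Y_0}(\Delta-\eta)+\Lambda_{V\tau}(\eta).
\label{reduce}
\end{equation}

For $Y=Y_0,Y_1,Y_2$ let $Y^*(M,S)$ be the maximal weight of a path from a given
starting point with given $M$ and $S$. Changing all the noise of one time step
changes $Y^*$ by at most $4V$. The bounded-differences inequality \cite{McD}
then gives $\E\exp[s(Y^*-\E Y^*)]\le\exp(2V^2Ts^2)$ for all $s$. Hence the
largest of the $N(T+1)$ variables $Y^*-\E Y^*$ has mean
$O(\sqrt{T\ln N})=o(T)$, and
\begin{equation}
\E Y^*(M,S)\le\alpha S+\beta M+O(1)\quad\Longrightarrow\quad
\Lambda_Y(\Delta)\le\max(\alpha,\beta-\Delta).
\label{linear}
\end{equation}

We now have a last-passage problem. For $Y_0$ it is a solvable one \cite{Sep}.
Solvable cases can be treated by attaching a suitable random walk to the
boundary (see e.g.\ \cite{BEGG}). We borrow this idea, but apply the walk as a
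test function to the weights $Y_1$ and $Y_2$ as well. This requires two facts
about a random walk with an arbitrary drift.

Fix $0<z<1$. Let $G(a)=g_1+\cdots+g_a$, with independent increments
$\P(g=i)=(1-z)z^i$, $i\ge0$. Let $F(a)$, $a=0,1,\ldots$, be integer-valued,
non-decreasing and constant for $a\ge M$. Put $X=F-G$ and $D(a)=\max X-X(a)$,
and let $A$ be the number of zeros of $D$. We claim that, whatever $F$ is, for
all integers $i,k\ge1$
\begin{equation}
\P(A=i)=z(1-z)^{i-1},\qquad
I(k):=\sum_{a\ge0}\P\bigl(D(a)<k\bigr)\le C\,4^k/z .
\label{walk}
\end{equation}

For the first claim let $Q(a)=\max_{b\ge a}X(b)-X(a)$. It vanishes for $a\ge M$
and satisfies
\[
Q(a)=\bigl(Q(a+1)+F(a+1)-F(a)-g_{a+1}\bigr)^+ .
\]
Let $a_0<a_1<\ldots$ be its zeros. Conditioning on the whole sequence $Q$ fixes
$g_{a+1}$ where $Q(a)>0$. At $a=a_i$ it only imposes a lower bound on
$g_{a+1}$, and the excess over this bound is $X(a_i)-X(a_{i+1})$. The geometric
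distribution has no memory, so these differences are independent copies of $g$.
The zeros of $D$ are the $a_i$ with $X(a_i)=X(a_0)$, which gives the
distribution of $A$.

For the second claim we modify the walk locally, in the spirit of \cite{BK}.
Take a window $g_{a+1},\ldots,g_{a+w}$. Its sum $\Sigma$ has the distribution
$\pi(i)=\binom{i+w-1}{i}z^i(1-z)^w$. Given $\Sigma=i$, all windows with this
sum are equally likely. Adding a unit to $g_b$ with probability $(g_b+1)/(i+w)$
maps the uniform distribution for the sum $i$ to that for $i+1$. We can
therefore change $\Sigma$ by only adding, or only removing, units.

Call $b$ a record if $X(b)>X(b')$ for all $b'>b$. Let $E_a$ be the event that
some $b\in[a,a+w-1]$ is a record with $D(b)<k$. Records have distinct heights,
so at most $k$ of them have $D<k$, and $\sum_a\P(E_a)\le kw$. Now suppose
$D(a)<k$. Adding $k$ units to the window leaves $X(a)$ unchanged, raises $X$
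nowhere, and pushes all $X(b)$ with $b\ge a+w$ below $X(a)$. The last maximum
of the new $X$ on $[a,\infty)$ then realises $E_a$. Removing $r$ units instead
raises $D(a)$ by at most $r$. Thus
\begin{align}
\P(D(a)<k\,|\,\Sigma=i)&\le\P(E_a\,|\,\Sigma=i+k),\label{add}\\
\P(D(a)<k\,|\,\Sigma=i)&\le\P(D(a)<k+r\,|\,\Sigma=i-r)\qquad(r\le i).
\label{remove}
\end{align}

For $z>1/2$ we take $w=1$. Then $\pi(i)\le2^k\pi(i+k)$, and (\ref{add}) gives
$I(k)\le k2^k$. For $z\le1/2$ we can choose $w\le2k^2/z$ such that
$i_0=z(w-1)/(1-z)$ lies in $[k^2,k^2+1]$. The ratio
$\pi(i)/\pi(i-1)=z+(1-z)i_0/i$ is at least $(1+101/k)^{-1}$ for
$i\le i_0+101k$, and at most $1-1/(6k)$ for $i\ge i_0+k$. Consequently
\begin{align*}
\pi(i)&\le e^{101}\,\pi(i+k)&&\text{for }i\le i_0+100k,\\
\pi(i)&\le e^{-16}\,\pi(i-99k)&&\text{for }i>i_0+100k.
\end{align*}
We use (\ref{add}) in the first range and (\ref{remove}) with $r=99k$ in the
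second. Summation over $i$ and $a$ yields
\[
I(k)\le2e^{101}k^3/z+e^{-16}I(100k).
\]
The supremum of $I(k)/k^3$ is finite, because $D(a)\ge G(a)-G(M)$ for $a\ge M$
implies $I(k)\le M+k/z$. Since $100^3e^{-16}<1/2$, this supremum is at most
$4e^{101}/z$. This completes the proof of (\ref{walk}).

We now add the blocks one at a time. The weight $Y_0$ is included as the case
of blocks of one row with $f(k)=\min(k,1)$. Number the columns from the
starting point, and consider paths inside the rectangle spanned by the two end
points. Let $F_i(b)$ be the largest weight that a path can collect in the first
$i$ blocks if it ends in a column $\le b$, and let $F_0=0$. If block $i+1$ has
$\nu[a,b]$ marks in the columns $a,\ldots,b$, then
\begin{equation}
F_{i+1}(b)\le\max_{a\le b}\,\bigl[F_i(a)+f(\nu[a,b])\bigr].
\label{rec}
\end{equation}
These marks are independent of $F_i$. Completing the block by independent marks
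to its full height and to all columns $a\ge0$ only increases the right-hand
side. Our test function is
\[
\Psi(F)=\E_G\max_a\,[F(a)-G(a)],
\]
with $G$ independent of the noise. It satisfies $\Psi(0)=0$ and
$F(M)\le\Psi(F)+Mz/(1-z)$. So the hypothesis of (\ref{linear}) holds with
$\beta=z/(1-z)$ if each block raises $\E\Psi$ by at most $\alpha$ times the
block height.

Both $F_i$ and $G$ are non-decreasing. Hence an interval $[a,b]$ without marks
in (\ref{rec}) does not raise $\max(F-G)$, and any other interval may be shrunk
until its first and last columns contain marks. With $D$ defined by $F=F_i$,
such an interval raises the maximum by at most
\begin{equation}
\bigl(f(\nu[a,b])-D(a)-[G(b)-G(a)]\bigr)^+ .
\label{gain}
\end{equation}
For $Y_0$ this is at most 1, and it vanishes unless a zero of $D$ is marked.
By (\ref{walk}) we may therefore take
\begin{equation}
\alpha=1-\E\,\pb^{\,A}=\frac{p}{p+\pb z}\qquad\text{for }Y_0 .
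\label{alpha0}
\end{equation}

For $Y_1$ and $Y_2$ the intervals with a single mark contribute on average at
most $Rp\,\E A=Ry$, where $y=p/z$. An interval $[a,a+\ell]$ with $k\ge2$ marks
contributes at most $Rk$, and only if $D(a)<Rk$ and $G(a+\ell)-G(a)<Rk$. For
given $g_1,\ldots,g_a$ the first of these events is increasing in the remaining
increments and the second is decreasing. By Harris' inequality \cite{Harris}
the probability of both is at most the product of their probabilities. The
second has probability at most
$2^{Rk}\,\E\,2^{-G(\ell)}\le2^{Rk}(1-z/2)^\ell$. The mean number of sets of $k$
marks with first column $a$ and last column $a+\ell$ is at most
$(Rp)^k\binom{\ell+k-2}{k-2}$, and
$\sum_\ell\binom{\ell+k-2}{k-2}(1-z/2)^\ell=(2/z)^{k-1}$. By (\ref{walk}) one
block thus raises $\E\Psi$ by at most
\[
Ry+\sum_{k\ge2}Rk\,(Rp)^k\,I(Rk)\,2^{Rk}\Bigl(\frac2z\Bigr)^{k-1}
\le Ry+C\sum_{k\ge2}k\,\bigl(2R\,8^Ry\bigr)^k .
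\]
Together with (\ref{reduce}) and (\ref{linear}) this gives our basic estimate:
there is a constant $C_1$, depending only on $V$, such that
\begin{equation}
u\le\max\Bigl\{\,y+C_1y^2,\ \frac{z}{1-z}-\Delta\Bigr\}
\qquad\text{whenever }0<z<1,\quad y=\frac pz\le\frac1{C_1}.
\label{basic}
\end{equation}

It remains to choose $z$. For (\ref{A1}) and (\ref{A2}) we may assume $p\le c$,
since otherwise they follow from $u\le V$ by enlarging $C$. Put
$\beta_0=u_0+\Delta$.

For $\Delta\ge0$ we take $z=\beta_0/(1+\beta_0)$, so that the second entry in
(\ref{basic}) equals $u_0$. From (\ref{uzero}) we have $u_0\le\sqrt p$ and
$y=u_0+u_0^2/(1+\Delta)$. Hence $u\le u_0+Cu_0^2$. This proves (\ref{A1}) for
$\Delta\ge0$. It also proves (\ref{A2}), because
$u_0\le p(1+\Delta)/\Delta\le p/(\rho_c-\rho)$.

For $\Delta<0$ we have $u_0\ge\max(\sqrt p,|\Delta|)$. We take
$z=p/u_0+C_1p\le2\sqrt p\le1/2$. Then $y=u_0/(1+C_1u_0)\le1/C_1$, and the first
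entry in (\ref{basic}) is at most $u_0$. Furthermore
$p\le p(1+\Delta)^++p|\Delta|\le u_0(\beta_0+p)$, so that
$z/(1-z)\le z+2z^2\le\beta_0+Cp$. The second entry is thus at most $u_0+Cp$,
which completes the proof of (\ref{A1}).

Finally let $p$ be arbitrary and $\rho\to0$. For $\Delta>0$ the choice
$z=\beta_0/(1+\beta_0)$ in (\ref{alpha0}) gives $\alpha=u_0$, so
$\Lambda_{Y_0}(\Delta)\le u_0(\Delta)$. For a fixed path the numbers of early
points in different columns are independent. Each is dominated by 1 plus the
waiting time for $V-1$ unmarked points. Hence
$\E e^{\theta\tau(\gamma)}\le2^{M+1}$ for some $\theta=\theta(p,V)>0$. Jensen's
inequality now gives, for $0<\varepsilon<1$,
\[
\E\max_\gamma\bigl[\theta\tau-M\ln(2/\varepsilon)\bigr]
\le\ln\Bigl[2N\sum_M\binom TM\varepsilon^M\Bigr]\le\ln(2N)+\varepsilon T .
\]
With $\eta=(V/\theta)\ln(2/\varepsilon)<\Delta$ the second inequality in
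(\ref{reduce}) becomes $u\le u_0(\Delta-\eta)+V\varepsilon/\theta$. Since
$u_0(\Delta)=p+p\pb/\Delta+O(\Delta^{-2})$, the choice $\varepsilon=\rho^2$
yields (\ref{A3}), and (A) is proved.

Several explicit formulae follow. In the free-flow regime and at low density,
respectively, we find
\begin{align}
q&=V\rho-p\,\frac{\rho(1-V\rho)}{1-(V+1)\rho}+O(p^2)
&&(\rho<\rho_c\text{ fixed}),\label{free}\\
q&=(V-p)\rho-p(1-p)\rho^2+O\bigl(\rho^3\ln(1/\rho)\bigr)
&&(p\text{ fixed}).\label{virial}
\end{align}
The coefficient of $\rho^2$ does not depend on $V$. It is minus the velocity
variance of a free car, in analogy with the universality of last-passage times
near a coordinate axis \cite{Martin}. From (\ref{A1}) and (\ref{uzero}) we also
get, uniformly in the density,
\begin{equation}
u=\hat u+O(p),\qquad
\hat u=\tfrac12\Bigl(\sqrt{\Delta^2+4p}-\Delta\Bigr).
\label{scaling}
\end{equation}
The kink of the deterministic diagram is thus rounded over a range of densities
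of order $\sqrt p$, with a scaling function which is the same for all $V$. This
is a homogeneous form of the kind assumed in \cite{BF}.

Since $\hat u+\Delta=p/\hat u$, eq.~(\ref{scaling}) gives
$q=V\rho_c-\rho_c\rho\,(\hat u+Vp/\hat u)+O(p)$. The middle term is of order
$\sqrt p$ only for $\rho=\rho_c+O(\sqrt p)$, and the bracket equals
$2\sqrt{Vp}+(\hat u-\sqrt{Vp})^2/\hat u$. The height and the position of the
maximum of the fundamental diagram are therefore
\begin{align}
q_{max}&=\frac V{V+1}-\frac{2\sqrt{Vp}}{(V+1)^2}+O(p),\label{qmax}\\
\rho_{max}&=\frac1{V+1}+\frac{V-1}{(V+1)^2}\sqrt{\frac pV}+O(p^{3/4}).
\label{rhomax}
\end{align}
Here (\ref{rhomax}) holds for every density at which the flow is within $O(p)$
of its supremum. For $V\ge2$ sufficiently weak noise moves the maximum to
\emph{higher} densities, opposite to the shift reported in simulations at
finite $p$ \cite{ESSS}.

The order $p$ of the error in (\ref{A1}) cannot be improved for $V\ge2$. A car
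with $d_j\ge1$ leaves at least one site of its gap unused when it brakes, and
only such cars can move. Hence $1-\rho-q\ge p\rho\,\P(d_j\ge1)\ge pq/V$. For
$\rho\ge1/V$ this means $q_0-q\ge p(1-\rho)/(V+1)$.

We turn to (B). The $n$-site approximation describes the road as a Markov chain
of order $n-1$ in the site variables. Seen from a typical car, such a state is
also a Markov chain of finite order in $j$, because $n-1$ cars and their gaps
cover at least $n-1$ sites. Since cars are conserved, stationarity carries over
as well. The states used in \cite{COMF,DSS} are Markov chains in $j$ by
construction. So (B) shows that none of these schemes gives an exact stationary
state, apart from the empty and the completely filled road. Algebraic criteria
for Markovian stationary states of other classes of models can be found in
\cite{CM,FM}. Our argument reduces the question to three holes in an infinite
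jam.

Let $J$ denote the state $d=v=0$ of a car. We first show that a single hole
with arbitrarily many $J$'s on both sides has positive probability. With
positive probability infinitely many gaps ahead of car 0 are non-empty, and
then car 1 almost surely moves infinitely often. The cars $j\ge1$ are not
influenced by those behind them. We may thus fix their history and the initial
state, and prescribe the noise of the other cars.

A car with $\xi\equiv1$ never gains speed, so it reaches a constant velocity
$v<V$. We do this with car 0. If $v\ge1$, its follower is run with $\xi=0$
until it is limited by its gap, which leaves it with gap $v$. With $\xi\equiv1$
from then on, its final velocity is at most $v-1$. By repetition we obtain a
car at rest whose predecessor keeps moving. We let arbitrarily many cars close
up behind it. Then the head of this queue starts, with $\xi=0$ once and
$\xi\equiv1$ afterwards. The second car advances by one site. Its gap is then
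at most 1, so that it can be stopped for good. Exactly one hole now travels
backwards through the rest of the queue. Only finitely many noise variables
have been prescribed. There are countably many such prescriptions and each has
positive probability. The pattern therefore occurs with positive probability at
some time, and hence under $\mu$.

Suppose now that $\mu$ is a Markov chain of order $r\ge1$. Let $\omega$ be a
word of $\ell$ car states which begins and ends with $J^r$, and put
$W(\omega)=\mu(\omega)/\mu(J^\ell)$. By the Markov property $W$ does not change
when further $J$'s are attached, and it factorises over parts separated by
$J^r$. It is thus a translation-invariant weight for finitely many holes in an
infinite jam.

This weight is stationary. Let the cars $1,\ldots,\ell$ show at time $t+1$ a
word $\omega$ which begins and ends with $J^{r+1}$. Then car $\ell+1$ has not
moved. At time $t$ we had $d_1=0$, and by (\ref{goe}) the cars $2,\ldots,\ell$
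showed a word $\omega'$ which begins and ends with $J^r$. Given $\omega'$, the
probability that $d_1=0$ and that car $\ell+1$ does not move is a constant
$\kappa$, again by the Markov property. Thus
$\mu(\omega)=\kappa\sum_{\omega'}\mu(\omega')P(\omega'\to\omega)$, where $P$ is
the transition probability in the infinite jam. In particular
$\mu(J^\ell)=\kappa\mu(J^{\ell-1})$, and division gives $W=WP$.

From now on we sum $W$ over the velocities. A single hole has a weight $W_1>0$.
A car moves as in the $V=1$ model unless it has both $v\ge1$ and $d\ge2$, and
by (\ref{goe}) this requires at least three holes. For two holes the difference
$a$ of their gap labels therefore changes from 0 to 1 with probability $\pb$,
and from $a\ge1$ to each of $a\pm1$ with probability $p\pb$. Stationarity and
factorisation give the weights $W_1^2\,p^{\delta_{a0}}$.

Three holes in the gaps $j_1\ge j_2\ge j_3$ are described by $a=j_1-j_2$ and
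$b=j_2-j_3$. By factorisation their weight $W(a,b)$ equals
\[
W^0(a,b)=W_1^3\,p^{\delta_{a0}+\delta_{b0}}
\]
if $a\ge r+2$ or $b\ge r+2$. Let $K$ be the transition matrix of $(a,b)$ in the
$V=1$ model. Then $W^0K=W^0$, since $W^0\propto\prod_jp^{(d_j-1)^+}$ is the
known stationary weight of that model \cite{SS93,SSNI}. (To check this, note
that $p^{(d-1)^+}$ times the probability of a move $v$ is $\pb^{\,v}p^{d-v}$,
and that $\sum_{v\le\min(1,d)}\pb^{\,v}p^{d-v}=p^{(d-1)^+}$.)

There is only one three-hole state in which the dynamics differs from $K$,
namely $d_j=2$, $v_j=1$, $d_{j-1}=1$, which belongs to $(a,b)=(0,1)$. Its
weight $\lambda$ is positive, because it can be reached from distant holes by
way of $(0,0)$. In this state car $j$ moves two sites with probability $\pb$
and one site with probability $p$. The next state is $(0,1)$, $(0,0)$, $(1,1)$
or $(1,0)$, with probabilities $\pb^2$, $\pb p$, $p\pb$ and $p^2$. These are
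exactly the probabilities with which $K$ leaves the state $(1,0)$. In terms of
the unit vectors $e_{ab}$, stationarity therefore reads
$W=[W+\lambda(e_{10}-e_{01})]K$. The function
$\varphi=W-W^0+\lambda(e_{10}-e_{01})$ has finite support and satisfies
\begin{equation}
\varphi K-\varphi=\lambda\,(e_{01}-e_{10}).
\label{source}
\end{equation}

In particular $\varphi\neq0$. Choose in its support the point $(a,b)$ with the
largest $b$ and, among those, the largest $a$. Under $K$ the distance $b$ grows
by at most 1. If it does grow, the middle hole has not moved, so $a$ does not
grow. Hence $(a,b)$ is the only point of the support which leads to $(a,b+1)$,
and it does so with positive probability. The left-hand side of (\ref{source})
is thus non-zero at $(a,b+1)$, which forces $a=b=0$. But then $\varphi$ is a
multiple of $e_{00}$, and the left-hand side vanishes at $(1,0)$. This
contradicts $\lambda>0$ and proves (B). We have used of the velocities only
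whether they vanish, so the proof also applies to $\min(v_j+1,V)$.

Both results have limits. The constants in (A) are explicit in principle but
far too large for numerical use, so (A) is an asymptotic statement. It does not
fix the term of order $p$ in the congested regime, and a closed form for $q$ at
general $p$ and $\rho$ is still missing. Result (B) concerns the stationary
state. It does not exclude that an approximation gives the correct value of a
single observable.

In conclusion, the exact fundamental diagram for $V=1$ extends to all maximum
velocities in the limits of weak noise and of low density. There gradual
acceleration and the random braking of slow cars only affect higher-order
terms, which fixes the loss of capacity and the rounding of the jamming
transition. The Markov structure of the $V=1$ solution, on the other hand, is
destroyed for every $V\ge2$ by a single process involving three holes.

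\begin{thebibliography}{99}
\bibitem{NS} K.~Nagel and M.~Schreckenberg, J.~Physique I {\bf 2}, 2221 (1992).
\bibitem{SS93} A.~Schadschneider and M.~Schreckenberg, J.~Phys.~A {\bf 26},
L679 (1993).
\bibitem{SSNI} M.~Schreckenberg, A.~Schadschneider, K.~Nagel and N.~Ito,
Phys.~Rev.~E {\bf 51}, 2939 (1995).
\bibitem{COMF} A.~Schadschneider and M.~Schreckenberg, J.~Phys.~A {\bf 30},
L69 (1997).
\bibitem{GoE} A.~Schadschneider and M.~Schreckenberg, J.~Phys.~A {\bf 31},
L225 (1998).
\bibitem{DSS} Y.~E.~Dai, A.~Schadschneider and M.~Schreckenberg,
arXiv:2608.04731 (2026).
\bibitem{GSSS} J.~de Gier, A.~Schadschneider, J.~Schmidt and G.~M.~Sch\"utz,
Phys.~Rev.~E {\bf 100}, 052111 (2019).
\bibitem{ESSS} B.~Eisenbl\"atter, L.~Santen, A.~Schadschneider and
M.~Schreckenberg, Phys.~Rev.~E {\bf 57}, 1309 (1998).
\bibitem{S99} A.~Schadschneider, Eur.~Phys.~J.~B {\bf 10}, 573 (1999).
\bibitem{BF} N.~Boccara and H.~Fuk\'s, arXiv:cond-mat/9911039 (1999).
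\bibitem{FI} M.~Fukui and Y.~Ishibashi, J.~Phys.~Soc.~Jpn.\ {\bf 65}, 1868
(1996).
\bibitem{WWHH} B.-H.~Wang, L.~Wang, P.~M.~Hui and B.~Hu, Phys.~Rev.~E {\bf 58},
2876 (1998).
\bibitem{McD} C.~McDiarmid, in {\it Surveys in Combinatorics 1989} (Cambridge
University Press, 1989), p.~148.
\bibitem{Sep} T.~Sepp\"al\"ainen, Ann.~Probab.\ {\bf 26}, 1232 (1998).
\bibitem{BEGG} A.-L.~Basdevant, N.~Enriquez, L.~Gerin and J.-B.~Gou\'er\'e,
ALEA {\bf 13}, 33 (2016).
\bibitem{BK} J.~van den Berg and H.~Kesten, Ann.~Appl.~Probab.\ {\bf 3}, 56
(1993).
\bibitem{Harris} T.~E.~Harris, Proc.~Cambridge Philos.~Soc.\ {\bf 56}, 13
(1960).
\bibitem{Martin} J.~B.~Martin, Ann.~Probab.\ {\bf 32}, 2908 (2004).
\bibitem{CM} J.~Casse and J.-F.~Marckert, arXiv:1401.5365 (2014).
\bibitem{FM} L.~Fredes and J.-F.~Marckert, arXiv:1711.07713 (2017).
\end{thebibliography}

\end{document}
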